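\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true, urlcolor=black, citecolor=black, linkcolor=black]{hyperref}

\numberwithin{equation}{section}

\newtheorem*{thm*}{Theorem}
\newtheorem*{prb*}{Problem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\SL}{SL}

\title[Higson Coronas of Geometrically Finite Groups]{Higson Coronas of Geometrically Finite Groups Can Have Infinite Cohomological Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a finite aspherical $2$-complex such that the Higson corona of its fundamental group contains the Higson corona of every finitely presented group. In particular, this corona has infinite cohomological dimension, which answers a question of Dranishnikov in the negative.
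\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Motivation}

The Higson corona $\nu\Gamma$ of a finitely generated group $\Gamma$ is a compact Hausdorff space determined by the large scale geometry of $\Gamma$. Interest in its dimension comes largely from the Novikov conjecture, which Yu \cite{Yu} proved for geometrically finite groups (those with a finite classifying complex) of finite asymptotic dimension. Dranishnikov, Keesling and Uspenskij \cite{DKU} showed that $\dim\nu\Gamma\leq\asdim\Gamma$, and Dranishnikov \cite{Dra} showed that equality holds whenever the right side is finite. He also proved that every geometrically finite group has finite asymptotic \emph{cohomological} dimension, and asked whether the corona inherits this finiteness.

\begin{prb*}[{\cite[\S10, Problem 4]{Dra}}]
Is $\dim_{\mathbb Z}\nu\Gamma$ finite for every geometrically finite group $\Gamma$?
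\end{prb*}

By the results above, the answer is yes when $\asdim\Gamma<\infty$. Sapir \cite{Sap}, building on Gromov \cite{Gro}, obtained geometrically finite groups whose asymptotic dimension is infinite because they contain expanders. This does not decide the problem, as a recent preprint \cite{Exp} exhibits an expander with a one dimensional corona, thereby solving Problem 1 of the same list. The obvious way of making $\dim_{\mathbb Z}\nu\Gamma$ infinite would be to coarsely embed every $\mathbb Z^n$ in $\Gamma$. However, Shalom \cite{Sha} showed that such an embedding forces $\Gamma$ to have cohomological dimension at least $n$. As far as we know, the problem has remained open.

We show that the answer is no, already for groups of cohomological dimension two. The point is that $\nu\Gamma$ can contain $\nu\mathbb Z^n$ even when $\Gamma$ contains no coarse copy of $\mathbb Z^n$. To see this we need continuous maps between coronas that do not come from maps between the underlying metric spaces, and we get them from the Stone duality of Bice and Starling \cite{BS}. In that duality a space is recovered from a basis and its `rather below' relation, and a continuous map is specified by a \emph{relation} between bases, subject to axioms involving only finite unions. We replace each vertex of a graph by a large expander and relate a set of vertices to the sets that fill a positive proportion of each of their expanders. No point of any expander is singled out by this relation, but concentration of measure makes it satisfy the axioms.

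The principle that concentrating measures behave like points of a compactification goes back to Gromov and Milman \cite{GM}. To pass from graphs to geometrically finite groups we follow the route of Osajda \cite{Osa} and Sapir \cite{Sap}, adapting it to a single infinite graph which need only be recursively enumerable.

\subsection*{Outline}

In \S\ref{Coronas} we prove that a map of graphs with concentrated fibres induces a retraction of coronas. In \S\ref{Towers} we build such a map onto any graph of bounded degree, with a domain whose cycles get longer and longer at infinity. As we allow groups with unsolvable word problem, \S\ref{Guesses} places their Cayley graphs inside graphs that can be enumerated by an algorithm. We then turn these graphs into groups in \S\ref{Groups} and compute dimensions in \S\ref{Dimension}.

\subsection*{Summary}

Our main result is a universality theorem. Embeddings of coronas are always topological embeddings, so their images are closed.

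\begin{thm*}
There is a finite aspherical $2$-complex with fundamental group $\Gamma$ such that $\nu\Lambda$ embeds in $\nu\Gamma$, for every finitely presented group $\Lambda$. There is also a closed aspherical $4$-manifold with the same property.
\end{thm*}

\begin{proof}
See Theorem \ref{Universal}.
\end{proof}

This solves the problem for all coefficients at once.

\begin{thm*}
There is a geometrically finite group $\Gamma$ such that $\dim_A\nu\Gamma=\infty$, for every non-zero abelian group $A$. In fact, no non-contractible CW complex is an absolute extensor for $\nu\Gamma$.
\end{thm*}

\begin{proof}
See Corollary \ref{Answer}, which applies the previous theorem to $\Lambda=\mathbb Z^n$.
\end{proof}

If we only ask for a finitely generated group, the graph can be arbitrary.

\begin{thm*}
The Higson corona of any connected graph of bounded degree embeds in that of a finitely generated group of cohomological dimension at most two.
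\end{thm*}

\begin{proof}
Combine Proposition \ref{Descriptions} \eqref{AnyGraph} with Theorem \ref{Embedding}.
\end{proof}

\section{Coronas}\label{Coronas}

\subsection{Traces}

\begin{center}
\textbf{All metric spaces whose coronas we consider have finite balls.}
\end{center}

Connected graphs are identified with their vertex sets under the path metric, and finitely generated groups carry a word metric. A bounded $f:X\rightarrow\mathbb R$ is a \emph{Higson function} if, for each $r$, the diameter of the image of the $r$-ball around $x$ tends to $0$ as $x\rightarrow\infty$. The \emph{Higson compactification} $hX$ is the compactification over which precisely these functions extend continuously, and the \emph{Higson corona} is $\nu X=hX\setminus X$.

We use the following standard facts, for which see \cite{DKU} and \cite[Chapter 2]{Roe}. A Lipschitz map $\pi:X\rightarrow Y$ with finite fibres extends continuously to $hX\rightarrow hY$, and the extension restricts to a map $\nu\pi:\nu X\rightarrow\nu Y$. A coarse embedding induces an embedding of coronas. In particular, this applies to bi-Lipschitz embeddings and to inclusions of finitely generated groups.

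The \emph{trace} of $A\subseteq X$ is $A^*=\overline A\cap\nu X$, the closure being taken in $hX$. Traces preserve finite unions, and $A^*=\emptyset$ precisely when $A$ is finite. It is also standard that
\begin{equation}\label{Divergence}\tag{Divergence}
A^*\cap B^*=\emptyset\quad\Leftrightarrow\quad\forall r\ \{(a,b)\in A\times B:d(a,b)\leq r\}\text{ is finite}.
\end{equation}
Lastly, for closed $K$ and open $N$ in $\nu X$, we have
\begin{equation}\label{Insertion}\tag{Insertion}
K\subseteq N\quad\Rightarrow\quad\exists B\subseteq X\ (B^*\subseteq N\text{ and }K\cap(X\setminus B)^*=\emptyset).
\end{equation}
To see this, take a continuous $f$ on $hX$ which is $1$ on $K$ and $0$ on $\nu X\setminus N$, and let $B=\{x\in X:f(x)>\frac12\}$.

\subsection{Basic Morphisms}

We only need the compact Hausdorff case of the duality in \cite{BS}, with all open sets as the basis. The rather below relation is then given by $O\prec N\Leftrightarrow\overline O\subseteq N$, and points correspond to $\prec$-ultrafilters.

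\begin{dfn}[{\cite[Definition 4.1]{BS}}]
Let $Z$ and $Z'$ be compact Hausdorff spaces. A relation $\sqsubset$ from the open subsets of $Z$ to those of $Z'$ is a \emph{basic morphism} if
\begin{align}
\label{Faithful}\tag{Faithful}O\sqsubset\emptyset\quad&\Rightarrow\quad O=\emptyset.\\
\label{Auxiliarity}\tag{Auxiliarity}O'\subseteq O\sqsubset N\subseteq N'\quad&\Rightarrow\quad O'\sqsubset N'.\\
\label{Pushforward}\tag{Pushforward}O'\prec O\sqsubset N_1,N_2\quad&\Rightarrow\quad\exists N\ (O'\sqsubset N\prec N_1,N_2).\\
\label{Pullback}\tag{Pullback}O'\prec O\sqsubset N_1\cup N_2\quad&\Rightarrow\quad\exists O_1\sqsubset N_1\ \exists O_2\sqsubset N_2\ (O'\prec O_1\cup O_2).
\end{align}
\end{dfn}

\begin{thm}[{\cite[Theorem 2.20, Proposition 3.4 and Theorem 4.4]{BS}}]\label{Duality}
If $\sqsubset$ is a basic morphism with $Z\sqsubset Z'$ then there is a continuous $\phi:Z\rightarrow Z'$ such that
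\[\xi\in O\sqsubset N\qquad\Rightarrow\qquad\phi(\xi)\in N.\]
\end{thm}

\subsection{Concentration}

\begin{center}
\textbf{In this subsection, $\pi:X\rightarrow Y$ is a Lipschitz surjection with finite fibres.}
\end{center}

Write $X_y=\pi^{-1}\{y\}$. The \emph{density} of $A\subseteq X_y$ is $|A|/|X_y|$.

\begin{dfn}
We call $\pi$ \emph{concentrated} if, for all $\delta,r>0$, there is an $R$ such that, whenever $A\subseteq X_y$ and $B\subseteq X_z$ both have density at least $\delta$,
\[d(y,z)\leq r\qquad\Rightarrow\qquad d(A,B)\leq R.\]
\end{dfn}

\begin{thm}\label{Retraction}
If $\pi$ is concentrated then $\nu\pi$ has a continuous right inverse. In particular, $\nu Y$ embeds in $\nu X$ as a retract.
\end{thm}

\begin{proof}
For $A\subseteq X$ and $\delta>0$, let
\[\pi_\delta(A)=\{y\in Y:|A\cap X_y|\geq\delta|X_y|\}.\]
The pigeonhole principle gives
\begin{equation}\label{Pigeonhole}
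X=A_1\cup\dots\cup A_n\qquad\Rightarrow\qquad\nu Y=\pi_{1/n}(A_1)^*\cup\dots\cup\pi_{1/n}(A_n)^*.
\end{equation}
Also, for all $\delta,\varepsilon>0$,
\begin{equation}\label{Disjoint}
A^*\cap B^*=\emptyset\qquad\Rightarrow\qquad\pi_\delta(A)^*\cap\pi_\varepsilon(B)^*=\emptyset.
\end{equation}
For if the right side fails then, by \eqref{Divergence}, infinitely many pairs in $\pi_\delta(A)\times\pi_\varepsilon(B)$ lie within some fixed distance $r$. Let $R$ be given by concentration for $\min(\delta,\varepsilon)$ and $r$. Above each of these pairs there is a pair in $A\times B$ within distance $R$, so the left side fails too.

For open $O\subseteq\nu Y$ and $N\subseteq\nu X$, define
\[O\sqsubset N\qquad\Leftrightarrow\qquad\exists A\subseteq X\ \exists\delta>0\ (O\subseteq\pi_\delta(A)^*\text{ and }A^*\subseteq N).\]
Taking $A=X$ shows that $\nu Y\sqsubset\nu X$, and \eqref{Auxiliarity} is clear. We check the other axioms in turn.

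\smallskip\noindent\eqref{Faithful} If $A^*=\emptyset$ then $A$ is finite, and hence so is $\pi_\delta(A)$.

\smallskip\noindent\eqref{Pushforward} Let $A_i$ and $\delta_i$ witness $O\sqsubset N_i$, for $i=1,2$. By \eqref{Insertion}, there are $B_i$ with $B_i^*\subseteq N_i$ and $A_i^*\cap(X\setminus B_i)^*=\emptyset$. By \eqref{Disjoint}, $O$ misses both of the sets $\pi_{1/3}(X\setminus B_i)^*$, so \eqref{Pigeonhole} yields $O\subseteq\pi_{1/3}(B_1\cap B_2)^*$. By normality, there is an open $N$ with $(B_1\cap B_2)^*\subseteq N\prec N_1\cap N_2$. Then $O'\subseteq O\sqsubset N\prec N_1,N_2$.

\smallskip\noindent\eqref{Pullback} Let $A$ and $\delta$ witness $O\sqsubset N_1\cup N_2$. Write $A^*=K_1\cup K_2$ with closed $K_i\subseteq N_i$, and apply \eqref{Insertion} to $K_i\subseteq N_i$ to get $B_i$. The trace of $X\setminus(B_1\cup B_2)$ then misses $A^*$, so \eqref{Pigeonhole} and \eqref{Disjoint} yield
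\[O\subseteq\pi_{1/3}(B_1)^*\cup\pi_{1/3}(B_2)^*.\]
Now apply \eqref{Insertion} to $B_i^*\subseteq N_i$ to get $C_i$, and let $O_i=\nu Y\setminus\pi_{1/2}(X\setminus C_i)^*$. By \eqref{Disjoint} and \eqref{Pigeonhole} respectively,
\[\pi_{1/3}(B_i)^*\subseteq O_i\subseteq\pi_{1/2}(C_i)^*.\]
Thus $O_i\sqsubset N_i$ and $O'\prec O\subseteq O_1\cup O_2$.

\smallskip
Let $\phi:\nu Y\rightarrow\nu X$ be the map from Theorem \ref{Duality}. Take $\xi\in\nu Y$ and any open $W\ni\xi$. By \eqref{Insertion} in $Y$, there is a $B\subseteq Y$ such that
\[\xi\in O=\nu Y\setminus(Y\setminus B)^*\subseteq B^*\subseteq W.\]
The set $A=\pi^{-1}[B]$ satisfies $\pi_1(A)=B$ and $\nu\pi[A^*]\subseteq B^*$, so it witnesses $O\sqsubset(\nu\pi)^{-1}[W]$. Hence $\nu\pi(\phi(\xi))\in W$. This holds for every such $W$, so $\nu\pi(\phi(\xi))=\xi$.
\end{proof}

\section{Towers}\label{Towers}

\subsection{Congruence Quotients}

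Given $k$, fix a set
\[T=\{a,b,s_1,\dots,s_k\}\subseteq\SL_2(\mathbb Z)\]
which freely generates a free group. The subgroup generated by $a$ and $b$ is Zariski dense. Thus, by Bourgain and Gamburd \cite{BG} (see also \cite[Theorem 1]{BV}), we can fix a prime $p$ such that the Cayley graphs of the groups $\SL_2(\mathbb Z/p^n)$ with respect to $\{a,b\}$ form an expander family. So there is an $h>0$, independent of $n$, such that any set $A$ containing at most half of the vertices has a $1$-neighbourhood of size at least $(1+h)|A|$.

We also need Margulis's girth estimate \cite{Mar}. Let $\mu\geq2$ bound the operator norms of the elements of $T^{\pm1}$. A non-empty reduced word of length $\ell$ represents a matrix $M\neq I$, and the entries of $M-I$ have absolute value at most $\mu^\ell+1\leq\mu^{2\ell}$. So if $M\equiv I$ modulo $p^n$ then $\ell\geq cn$, for a constant $c>0$. We take $c\leq1$ to be a power of $2$ and set
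\[Q_n=\SL_2(\mathbb Z/p^{n+3/c})\qquad(n\geq0).\]
The reduction $Q_{n+1}\rightarrow Q_n$ is onto and $p^3$-to-one. Fix sections $\iota:Q_n\rightarrow Q_{n+1}$ of these maps, chosen computably (they need not be homomorphisms).

\subsection{Marked Graphs}

\begin{dfn}
A \emph{$k$-marked graph} is a simple graph $V$ together with
\begin{enumerate}
\item a \emph{level} $|v|\in\{0,1,2,\dots\}$ for each vertex $v$,
\item an orientation $v\rightarrow w$ of each edge, with $|w|-|v|\in\{0,1\}$, and
\item a colouring of the edges by $1,\dots,k$ in which adjacent edges differ in colour.
\end{enumerate}
We call $V$ \emph{rooted} if it is connected and the level is the distance from some vertex.
\end{dfn}

\begin{dfn}
The \emph{tower} over a $k$-marked graph $V$ is the graph $\widetilde V$ with vertices $(v,q)$, for $v\in V$ and $q\in Q_{|v|}$, and the following edges.
\begin{enumerate}
\item An edge of \emph{type} $t$ from $(v,q)$ to $(v,qt)$, for $t=a,b$.
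\item For each edge $v\rightarrow w$ of colour $i$, an edge of \emph{type} $s_i$ from $(v,q)$ to $(w,qs_i)$ if $|w|=|v|$, or to $(w,\iota(qs_i))$ if $|w|=|v|+1$.
\end{enumerate}
Reversing an edge inverts its type. The level of $(v,q)$ is $|v|$.
\end{dfn}

Distinct edges leaving a vertex have distinct types. So degrees are at most $2|T|$, and the types along a \emph{reduced} path (one without backtracking) spell a reduced word. Moreover, reduction of the second coordinate is a type preserving graph map
\begin{equation}\label{Reduction}
\{x\in\widetilde V:|x|\geq m\}\rightarrow\Cay(Q_m,T).
\end{equation}

\begin{prp}\label{Girth}
Let $\gamma$ be a simple cycle in $\widetilde V$. If all levels on $\gamma$ are at least $m$ then $|\gamma|\geq cm+3$. If $\gamma$ has a vertex of level $n$ then $|\gamma|\geq cn/2$.
\end{prp}

\begin{proof}
By \eqref{Reduction}, the types along $\gamma$ spell a non-empty reduced word which is trivial in $Q_m$. This proves the first statement. For the second, all levels on $\gamma$ are at least $n-|\gamma|$, so $|\gamma|\geq c(n-|\gamma|)\geq cn-|\gamma|$.
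\end{proof}

\begin{prp}\label{TowerRetraction}
If $V$ is connected then so is $\widetilde V$, and the projection $\widetilde V\rightarrow V$ is concentrated. Thus $\nu V$ embeds in $\nu\widetilde V$ as a retract.
\end{prp}

\begin{proof}
Each fibre is one of our expanders. Fibres over adjacent vertices are joined by a matching, whose endpoints have density at least $p^{-3}$ in both. In particular, $\widetilde V$ is connected.

It suffices to consider $\delta\leq p^{-3}/2$ and integers $r$. By expansion, a set of density at least $\delta$ has a neighbourhood, of radius depending only on $\delta$, which covers more than half of its fibre. So there is a $\rho$ such that any two such sets in the same fibre are within distance $\rho$.

Say $A$ has density at least $\delta$ in the fibre over $v$, and $w$ is adjacent to $v$. The vertices over $v$ further than $\rho$ from $A$ have density less than $\delta$, so they meet fewer than half of the edges of the matching. The remaining edges end in a set of density at least $p^{-3}/2\geq\delta$ over $w$, all of whose points are within $\rho+1$ of $A$. Repeating this along a path of length at most $r$, we see that $R=r(\rho+1)+\rho$ witnesses concentration. Now apply Theorem \ref{Retraction}.
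\end{proof}

\section{Guesses}\label{Guesses}

\subsection{Trees of Guesses}

The $n$-ball of a finitely presented group need not be computable from $n$. It is, however, computable from $O(n)$ further bits, by the counting argument of Barzdin \cite{Bar}. This is few enough that all possible values of these bits can be tried in a single graph of bounded degree. Balls in rooted graphs are centred at the root and are regarded as induced marked subgraphs.

\begin{dfn}
A \emph{tree of guesses} consists of a number $k_0$, a non-empty prefix closed set $\mathcal T$ of words over a finite alphabet $\Sigma$, and finite rooted $k_0$-marked graphs $(B_\tau)_{\tau\in\mathcal T}$ such that, whenever $\sigma$ is a (not necessarily proper) prefix of $\tau\in\mathcal T$,
\begin{equation}\label{Coherence}\tag{Coherence}
B_\sigma\text{ is the ball of radius }8|\sigma|\text{ in }B_\tau.
\end{equation}
It \emph{describes} the graph $Y$ if $Y=\bigcup_nB_{\omega|n}$, for some infinite word $\omega$ whose prefixes $\omega|n$ all lie in $\mathcal T$. It is \emph{enumerable} if the set of pairs $(\tau,B_\tau)$ is recursively enumerable.
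\end{dfn}

\begin{prp}\label{Descriptions}\
\begin{enumerate}
\item\label{AnyGraph} Every connected graph of bounded degree is described by a tree of guesses.
\item\label{CayleyGraph} The simple Cayley graph of a finitely presented group is described by an enumerable tree of guesses.
\end{enumerate}
\end{prp}

\begin{proof}
For \eqref{AnyGraph}, choose a root, orientation and colouring, let $\Sigma$ have one letter, and let $B_\tau$ be the ball of radius $8|\tau|$.

For \eqref{CayleyGraph}, say there are $d$ generators. Name each vertex by its least representative in the shortlex order, and orient edges towards the larger name. Colour the edges greedily, ordering them first by their larger and then by their smaller endpoint. This uses at most $k_0=4d$ colours. The edges of a ball form an initial segment of this order, so there is an algorithm computing the marked $r$-ball from the list of words of length at most $2r+1$ that represent $1$.

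Let $m_j$ be the number of words of length at most $2^{j+5}$ that represent $1$, and let $\Sigma$ be the set of digits in base $(2d+2)^{64}$. Define $\omega$ by writing $m_0$ in position $1$ and, for $j\geq1$, writing $m_j$ in positions $2^{j-1}+1,\dots,2^j$.

Put the empty word in $\mathcal T$, with the root as its graph. Given $\tau$ with $2^j\leq|\tau|<2^{j+1}$, read off the number $m$ in the positions reserved for $m_j$. Enumerate the words of length at most $2^{j+5}$ that represent $1$ until $m$ of them have appeared. Treating this list as complete, run the algorithm for $r=8|\tau|$, noting that $2r+1\leq2^{j+5}$. Put $\tau$ in $\mathcal T$, with the output as $B_\tau$, provided that all this halts, the proper prefixes of $\tau$ have been put in $\mathcal T$, and the output is a finite rooted $k_0$-marked graph satisfying \eqref{Coherence}. The resulting tree of guesses is enumerable. Prefixes of $\omega$ yield complete lists and hence the true balls, so it describes the Cayley graph.
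\end{proof}

\subsection{Hosts}

\begin{center}
\textbf{From here to Theorem \ref{Embedding}, fix a tree of guesses describing $Y$ along $\omega$.}
\end{center}

\begin{dfn}
The \emph{host} $U$ has a vertex $(\tau,y)$ of level $|\tau|$ for each $\tau\in\mathcal T$ and $y\in B_\tau$ with $|y|=|\tau|$. It has an edge $(\sigma,y)\rightarrow(\tau,z)$ whenever $\sigma$ is a prefix of $\tau$ and $y\rightarrow z$ in $B_\tau$. The colour of this edge is the pair consisting of the colour of $y\rightarrow z$ and the last letter of $\tau$.
\end{dfn}

By \eqref{Coherence}, the edges at $(\sigma,y)$ whose colours involve a given letter come from distinct edges at $y$ in a single $B_\tau$, so their colours are distinct. Also every vertex of positive level has a neighbour one level down. Thus $U$ is a rooted $k$-marked graph, for $k=k_0|\Sigma|$. Note that along any path staying at levels at least $m$, the first $m$ letters of $\tau$ are constant.

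For $\sigma\in\mathcal T$ of length $m\geq1$, we define a finite $k$-marked graph $U_\sigma$ by the same rules, except that $\tau$ now ranges over \emph{all} words extending $\sigma$ with $|\tau|<8m$, and $B_\sigma$ is used in place of every $B_\tau$. So $U_\sigma$ is computable from $(\sigma,B_\sigma)$, and \eqref{Coherence} gives an inclusion of marked graphs
\begin{equation}\label{Block}
\{(\tau,y)\in U:\sigma\text{ is a prefix of }\tau\text{ and }|\tau|<8|\sigma|\}\subseteq U_\sigma.
\end{equation}

\begin{prp}\label{Host}
The map sending $y\in Y$ of level $n$ to $(\omega|n,y)\in U$ is a bi-Lipschitz embedding.
\end{prp}

\begin{proof}
The map is injective and preserves edges. Say $y$ has level $n$ and the images of $y$ and $z$ are joined by a path of length $r\geq1$. If $r>n/2$ then $d_Y(y,z)\leq|y|+|z|\leq2n+r\leq5r$. Otherwise the levels on the path lie between $m=\lceil n/2\rceil$ and $3n/2<8m$. By \eqref{Block}, the path then lies in $U_{\omega|m}$. Its second coordinates form a path in $B_{\omega|m}\subseteq Y$, so $d_Y(y,z)\leq r$.
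\end{proof}

\section{Groups}\label{Groups}

\subsection{Labellings}

A \emph{labelling} of a graph over a finite set $S$ assigns an element of $S^{\pm1}$ to each directed edge, with reversed edges getting inverse labels. It is \emph{reduced} if distinct edges leaving a vertex have distinct labels. In this case a path is determined by its label and its first vertex. A \emph{piece} is a path whose label is also the label of some other path. A reduced labelling satisfies $C'(\frac16)$ if $|P|<|\gamma|/6$, for every piece $P$ contained in a simple cycle $\gamma$.

We need the following form of Osajda's labelling theorem.

\begin{lem}\label{Labelling}
For all positive integers $\Delta$ and $K$ there is a finite set $S_0$ with the following property. Let $(g_j)$ be a finite or infinite strictly increasing sequence of multiples of $8$, all at least $16$. Let $\Theta_j$ be graphs with degrees at most $\Delta$, girth at least $g_j$ and at most $2^{Kg_j}$ vertices. Then $\bigsqcup_j\Theta_j$ has a reduced labelling over $S_0$ in which no reduced path of length $g_j/8$ in $\Theta_j$ is a piece. If $(g_j,\Theta_j)_j$ is computable then the labelling can be taken to be computable.
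\end{lem}

\begin{proof}
Osajda \cite[Theorem 2.7 and Remark 2.8]{Osa} proves this, with $\lambda=\frac18$, for infinite sequences of connected graphs of bounded degree, girth exactly $g_j$ and diameter at most $Ag_j$. His number of labels is an explicit function of $\lambda$, $A$ and the degree bound.

To reduce to this case, first prolong a finite sequence by one-vertex graphs. Then join each vertex of $\Theta_j$, by a new path of length $g_j$, to its own leaf of a new complete binary tree of depth $Kg_j$, and attach a new cycle of length $g_j$ at the root. The result is connected, with degrees at most $\Delta+4$, girth exactly $g_j$ and diameter at most $2(K+1)g_j$. Label these larger graphs and restrict.
\end{proof}

\subsection{Small Cancellation}

\begin{prp}\label{SmallCancellation}
The tower $X=\widetilde U$ has a $C'(\frac16)$ labelling over a finite set. If the tree of guesses is enumerable then the labelled graph $X$ can be taken to be the union of a computable increasing sequence of finite connected labelled graphs.
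\end{prp}

\begin{proof}
Let $g_j=c2^j$, for $j\geq j_0$, where $g_{j_0}=16$. We use Lemma \ref{Labelling} twice, once to locate paths within finite blocks and once to tell the blocks apart.

For $\sigma\in\mathcal T$ of length $2^j$, where $j\geq j_0$, let $X_\sigma=\widetilde{U_\sigma}$. This graph has degrees at most $2|T|$ and, by Proposition \ref{Girth}, girth at least $g_j$. Its levels are less than $8\cdot2^j$, and the number of choices for each coordinate of a vertex $(\tau,y,q)$ is at most exponential in the level. So $X_\sigma$ has at most $2^{Kg_j}$ vertices, for some $K$ independent of $\sigma$ and $j$. Applying Lemma \ref{Labelling} to each $X_\sigma$ on its own, we get labellings $\alpha_\sigma$, all over the same finite set, such that no reduced path of length $g_j/8$ in $X_\sigma$ shares its label with another path in $X_\sigma$. We take $\alpha_\sigma$ to be the first such labelling found by exhaustive search.

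Next let $\Theta_j$ be a disjoint union of copies of $\Cay(Q_{2^j},T)$, one for every $\sigma\in\Sigma^{2^j}$, whether or not $\sigma$ lies in $\mathcal T$. The sequence $(\Theta_j)_{j\geq j_0}$ is computable and satisfies the hypotheses of Lemma \ref{Labelling}, which yields a computable labelling $\beta$. By \eqref{Reduction}, $X_\sigma$ maps to the copy indexed by $\sigma$. This map preserves types, so it takes reduced paths to reduced paths. Let $\beta_\sigma$ be the pullback of $\beta$ to $X_\sigma$.

Say that an edge $e$ of $X$ has \emph{rank} $j\geq j_0$ if both of its ends have levels in $[2^j,2^{j+3})$. The words at its ends then have a common prefix $\sigma$ of length $2^j$, and $e$ lies in $X_\sigma$, by \eqref{Block}. Distinct ranks that are congruent modulo $3$ correspond to disjoint ranges of levels. We label a directed edge $e$ by the tuple consisting of the following data.
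\begin{enumerate}
\item The type of $e$.
\item For each residue modulo $3$, the pair $(\alpha_\sigma(e),\beta_\sigma(e))$ if $e$ has a rank $j$ with that residue, where $\sigma$ is as above, and a blank otherwise.
\item The edge $e$ itself if it has an end of level less than $2^{j_0+1}$, and a blank otherwise.
\end{enumerate}
There are only finitely many such tuples, and they are inverted coordinatewise. The first coordinate ensures that no label is its own inverse and that the labelling is reduced.

We claim that a reduced path $P$ of positive length starting at level $n$ is not a piece if $|P|\geq cn/16$. So let $P'$ have the same label as $P$. It suffices to show that they have the same first edge. If $n<2^{j_0+1}$, this follows from the last coordinate.

Otherwise take $j\geq j_0$ with $2^{j+1}\leq n<2^{j+2}$. Then $|P|\geq g_j/8$, so we can let $P_0$ and $P'_0$ be the initial subpaths of length $g_j/8$. As $g_j/8\leq2^j$, all edges of $P_0$ have rank $j$, and hence $P_0$ lies in a single $X_\sigma$ with $|\sigma|=2^j$. Comparing labels, every edge of $P'_0$ has a rank congruent to $j$ modulo $3$. Consecutive edges share a vertex, so this rank is a constant $j'$, and $P_0'$ lies in a single $X_{\sigma'}$ with $|\sigma'|=2^{j'}$. The images of $P_0$ and $P_0'$ in $\Theta_j$ and $\Theta_{j'}$ have the same $\beta$-label, so they coincide. In particular, $j=j'$ and $\sigma=\sigma'$. Now $P_0$ and $P_0'$ have the same $\alpha_\sigma$-label, so $P_0=P_0'$, proving the claim.

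Thus if $P$ is a piece of positive length in a simple cycle $\gamma$, starting at level $n$, then Proposition \ref{Girth} yields
\[|P|<cn/16\leq|\gamma|/8.\]

In the enumerable case, list the pairs $(\tau,B_\tau)$ so that each word comes after its proper prefixes. When $\tau$ appears, add the vertices $(\tau,y,q)$ together with the edges joining them to each other and to the level below. The graph stays connected. The labels of the new edges are computable from the pairs $(\sigma,B_\sigma)$ with $\sigma$ a prefix of $\tau$, together with the fixed finite list of edges occurring in the last coordinate.
\end{proof}

\subsection{Embeddings}

For a connected graph $X$ labelled over $S$, let $G(X)$ be the group generated by $S$ whose relators are the labels of closed paths in $X$. We use the following results, the first two of which allow $X$ to be infinite.
\begin{enumerate}
\item[(a)] If the labelling satisfies $C'(\frac16)$ then $X$ embeds isometrically in the Cayley graph $\Cay(G(X),S)$ (Gruber and Sisto \cite[Lemma 2.15]{GS}).
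\item[(b)] If the labelling satisfies $C'(\frac16)$ and $R$ consists of the cyclic reductions of the words read on a free basis of the fundamental group of $X$, then the presentation $\langle S\mid R\rangle$ of $G(X)$ has an aspherical presentation complex (Gruber \cite[Theorem 2.18]{Gru}).
\item[(c)] A finitely generated group with a recursive aspherical presentation embeds in the fundamental group of a finite aspherical $2$-complex (Sapir \cite[Theorem 1.1]{Sap}).
\item[(d)] The fundamental group of a finite aspherical $2$-complex embeds in that of a closed aspherical $4$-manifold (Davis's reflection trick \cite[Chapter 11]{Dav}, applied to a $4$-dimensional thickening of the complex, as in \cite{Sap}).
\end{enumerate}
In (c) it is enough for the relators $r_1,r_2,\dots$ to be recursively enumerable. Adding a generator $t$ with the relator $t$, and replacing $r_i$ by $t^ir_i$, makes the set of relators decidable without changing the homotopy type.

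\begin{thm}\label{Embedding}
The corona $\nu Y$ embeds in $\nu G$, for some finitely generated group $G$ with an aspherical presentation. If the tree of guesses is enumerable then the relators can be taken to be recursively enumerable.
\end{thm}

\begin{proof}
Label $X=\widetilde U$ as in Proposition \ref{SmallCancellation} and let $G=G(X)$. Propositions \ref{Host} and \ref{TowerRetraction} and (a) give embeddings
\[\nu Y\hookrightarrow\nu U\hookrightarrow\nu X\hookrightarrow\nu G,\]
while (b) gives the presentation. In the enumerable case, we extend a spanning tree step by step along the computable sequence of finite connected graphs exhausting $X$. The edges left out of this tree then enumerate a free basis of the fundamental group of $X$, and hence the relators.
\end{proof}

\begin{thm}\label{Universal}
There is a group $\Gamma$ such that $\nu\Lambda$ embeds in $\nu\Gamma$, for every finitely presented group $\Lambda$. Moreover, $\Gamma$ can be chosen to be the fundamental group of a finite aspherical $2$-complex, or of a closed aspherical $4$-manifold.
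\end{thm}

\begin{proof}
By Higman \cite{Hig}, some finitely presented group $\Lambda_0$ contains a copy of every finitely presented group $\Lambda$. Applying Proposition \ref{Descriptions} \eqref{CayleyGraph} and Theorem \ref{Embedding} to its Cayley graph, we get a group $G$ to which (c) applies. By (c) and (d), $G$ is a subgroup of a group $\Gamma$ of either required kind. Then
\[\nu\Lambda\hookrightarrow\nu\Lambda_0\hookrightarrow\nu G\hookrightarrow\nu\Gamma.\qedhere\]
\end{proof}

\section{Dimension}\label{Dimension}

A CW complex $L$ is an \emph{absolute extensor} for a compact Hausdorff space $Z$ if every continuous map from a closed subset of $Z$ to $L$ extends over $Z$. In this case $L$ is also an absolute extensor for every closed subset of $Z$. For an abelian group $A$, the \emph{cohomological dimension} $\dim_AZ$ is the least $n$ for which the Eilenberg--MacLane complex $K(A,n)$ is an absolute extensor for $Z$, and is $\infty$ if there is no such $n$.

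What remains is a version of the familiar lower bound for the dimension of the corona of Euclidean space (compare \cite{DKU}). We include a proof as we want it for arbitrary $L$.

\begin{prp}\label{Cubes}
If $n\geq0$ and $L$ is an absolute extensor for $\nu\mathbb Z^{n+1}$ then every continuous map from the $n$-sphere to $L$ is null-homotopic.
\end{prp}

\begin{proof}
Let $C=[-1,1]^{n+1}$ and take a continuous $f:\partial C\rightarrow L$. Let $D\subseteq\mathbb Z^{n+1}$ be the union of the cubes $z_m+\{-m,\dots,m\}^{n+1}$, for $m\geq1$, where $z_m=(4m^2,0,\dots,0)$. As $\nu D$ embeds in $\nu\mathbb Z^{n+1}$, $L$ is an absolute extensor for $\nu D$. Define $F:D\rightarrow C$ by $F(z_m+z)=z/m$ and let $E=F^{-1}[\partial C]$. The gaps between the cubes tend to infinity, so the coordinates of $F$ are Higson functions. Thus $F$ extends over $hD$, taking $\overline E$ into $\partial C$.

The restriction of $f\circ F$ to $E^*$ extends over $\nu D$. Gluing this extension to $f\circ F$ on $\overline E$, we get a continuous map $\psi$ from the closed set $\nu D\cup E\subseteq hD$ to $L$. The images of $\psi$ and $f$ lie in a finite subcomplex $L_0$. Embed $L_0$ in some $\mathbb R^l$ as a retract of an open neighbourhood $W$, with retraction $\rho$. By the Tietze theorem, $\psi$ extends to a continuous $\Psi:hD\rightarrow\mathbb R^l$. The coordinates of $\Psi$ are Higson functions on $D$, and $d(\Psi(x),L_0)\rightarrow0$ as $x\rightarrow\infty$.

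Triangulate $C$ by subdividing the grid of side $1/m$ without adding vertices. Let $\Psi_m:C\rightarrow\mathbb R^l$ be affine on simplices, with $\Psi_m(z/m)=\Psi(z_m+z)$. By the previous paragraph, $\Psi_m$ takes values in $W$ for all large $m$. Also $\Psi_m$ agrees with $f$ at the vertices in $\partial C$, so $\Psi_m\rightarrow f$ uniformly on $\partial C$. For large $m$, composing the straight line homotopy with $\rho$ thus shows that $f$ is homotopic to the restriction of $\rho\circ\Psi_m:C\rightarrow L_0$. Hence $f$ is null-homotopic.
\end{proof}

\begin{cor}\label{Answer}
Let $\Gamma$ be either of the geometrically finite groups in Theorem \ref{Universal}. Then every CW complex which is an absolute extensor for $\nu\Gamma$ is contractible. In particular, for every non-zero abelian group $A$,
\[\dim_A\nu\Gamma=\infty.\]
\end{cor}

\begin{proof}
Such a complex $L$ is non-empty, as $\nu\Gamma$ is. By Theorem \ref{Universal}, it is an absolute extensor for $\nu\mathbb Z^{n+1}$, for all $n$. By Proposition \ref{Cubes}, $L$ is path connected with trivial homotopy groups, so it is contractible, by Whitehead's theorem. Finally, $K(A,n)$ is never contractible when $A\neq0$.
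\end{proof}

\end{document}
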